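\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\J{\mathcal J}
\def\R{\mathbf R}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Distance to autonomous Hamiltonian diffeomorphisms]{The $L^p$-distance to autonomous Hamiltonian diffeomorphisms is unbounded on every closed symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any closed symplectic manifold and let $p>\dim M$. We construct Hamiltonian diffeomorphisms of $M$ at arbitrarily large $L^p$-distance from the set $\A$ of autonomous ones. For these exponents this answers the $L^p$ version of a question of Polterovich in all dimensions. The result follows from a theorem on Hofer's metric: there is $\delta>0$ such that no finite union of translates of $\A$ is $\delta$-dense. The proof combines Floer theory with the Hales--Jewett theorem.
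\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$, let $\G$ be its group of Hamiltonian diffeomorphisms, and let $\A\subset\G$ be the set of autonomous ones. Polterovich asked whether $\A$ can be coarsely dense, that is, whether all of $\G$ can lie within bounded distance of $\A$.

For the $L^p$-metric, Brandenbursky and Shelukhin \cite{BS} showed that this fails on the sphere when $p>2$, and on surfaces of genus at least two when $p\ge1$. Their quasimorphisms come from braids and simple closed curves, so the method is two-dimensional. For Hofer's metric, Polterovich and Shelukhin conjectured that coarse density fails on every $M$ \cite[Conjecture 1.1]{PS}. The conjecture is now known for closed surfaces \cite{PS,Chor,Kh,PS26} and for some higher-dimensional manifolds, notably certain products with a surface \cite{PS,PSS,Zh}; see \cite{PS26} for further references. For general $M$, the strongest result we know is local: $\A$ is nowhere dense in Hofer's topology, by work of Sugimoto \cite{Sug} extending \cite[Theorem 1.4]{PS}.

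We prove that \emph{for every $M$ and every $p>2n$, the set $\A$ is not coarsely dense in the $L^p$-metric}. The same holds for every length metric whose norm on Hamiltonians has a $C^0$-precompact unit ball. Thus the conjecture of Polterovich and Shelukhin becomes true on all manifolds once the uniform norm is replaced by a H\"older norm of any positive exponent. To our knowledge this is new already for $\mathbf{C}P^n$, $n\ge2$. There the finite bars of Hamiltonian Floer homology over a field have uniformly bounded length \cite{KS}, so one cannot argue by producing long bars.

Instead we work with bars of a fixed small length. We observe that $L^p$-balls are totally bounded in Hofer's metric. It is therefore enough to find one diffeomorphism that stays a definite Hofer distance away from finitely many given translates of $\A$. The difficulty is that this distance must depend neither on the translates nor on their number.

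Suppose this is impossible. Cover $M$ by small displaceable sets, surround them by many thin shells, and consider all perturbations supported in these shells. The Hales--Jewett theorem gives one diffeomorphism $f$ for which a large family of perturbations is nearly autonomous. For such maps the half-turn of loops acts almost trivially on the Floer homology of the second iterate. We deduce that, as far as Floer theory can see, a $2$-periodic orbit that meets a shell at time $t$ meets it again at time $t+1$. Now cut the Floer complex down so that the second half of each orbit avoids the shells. Then so does the first half, and the complex splits into parts lying inside or outside the shells. The inside parts are small by displacement, and the remaining part is small because the sets cover $M$. This contradicts the non-vanishing of Floer homology.

Several ingredients are borrowed. Loop rotation as an obstruction to autonomy is from \cite{PS}, Floer theory below the bubbling threshold goes back to Chekanov \cite{Che}, and the locality argument is that of Varolgunes \cite{Var}. Our use of a displaceable cover is in the spirit of \cite{EPZ}.

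\subsection{Preliminaries}

All functions are smooth.

\subsubsection{Hofer's metric}
The norm $\|\phi\|_{\rm H}$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over Hamiltonians $H$ with time-one map $\phi$. The associated metric $d_{\rm H}$ is bi-invariant. An element of $\G$ is \emph{autonomous} if it is generated by a time-independent Hamiltonian. The set $\A$ is conjugation invariant, so $d_{\rm H}(fh,\A)=d_{\rm H}(hf,\A)$.

\subsubsection{The $L^p$-metric and its relatives}
Let $\nu$ be a continuous seminorm on $C^\infty(M)$ that vanishes exactly on the constants. Put
\[
\|\phi\|_\nu=\inf\int_0^1\nu(H_t)\,dt,\qquad d_\nu(\phi,\psi)=\|\phi\psi^{-1}\|_\nu,
\]
with the infimum over the same Hamiltonians. We call $\nu$ \emph{compact} if the functions of mean zero with $\nu(H)\le1$ form a relatively compact subset of $C^0(M)$.

Fix a Riemannian metric on $M$. The \emph{$L^p$-metric} is $d_\nu$ for $\nu(H)=\|X_H\|_{L^p}$, where $X_H$ is the Hamiltonian vector field. By Morrey's inequality this $\nu$ is compact for $2n<p\le\infty$. H\"older seminorms are compact as well.

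\subsubsection{The Hales--Jewett theorem}
We use the following form of \cite{HJ}, obtained by applying the usual statement to the alphabet $\mathcal L\times\mathcal L$. Given a finite set $\mathcal L$ and a finite number of colours, there is $N$ with the following property. For every colouring of $\mathcal L^N$ there are disjoint non-empty sets $W^1,W^2\subset\{1,\dots,N\}$ and a choice of letters at the other positions, such that all words that have these letters and are constant on each of $W^1$ and $W^2$ have the same colour.

\subsection{Main results}

Our main technical result concerns Hofer's metric.

\begin{mainthm}\label{T:main}
For every $\eta>0$ there is $\delta>0$ with the following property. For every finite set $F\subset\G$ there is $h\in\G$ such that $\|h\|_{\rm H}\le\eta$ and
\[
d_{\rm H}(fh,\A)\ge\delta\quad\text{for all }f\in F.
\]
\end{mainthm}

\begin{cor}\label{C:porous}
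Let $\eta,\delta$ be as in Theorem \ref{T:main} and let $\mathcal K\subset\G$ be totally bounded for $d_{\rm H}$. Then every closed Hofer ball of radius $\eta$ contains a point at Hofer distance at least $\delta/2$ from $\mathcal K\A$.
\end{cor}

\begin{proof}
Let $\phi$ be the centre of the ball. Apply the theorem to a finite $\delta/2$-net $F$ of $\mathcal K^{-1}\phi$. Then $d_{\rm H}(\phi h,g\A)=d_{\rm H}(g^{-1}\phi h,\A)\ge\delta/2$ for all $g\in\mathcal K$.
\end{proof}

The link with the $L^p$-metric is the next proposition, proved in Section \ref{S:compact}.

\begin{prop}\label{P:compact}
If $\nu$ is compact, then every ball $\{\|\phi\|_\nu<R\}$ is totally bounded in Hofer's metric.
\end{prop}

We can now state and deduce the main result.

\begin{mainthm}\label{T:Lp}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$. Let $d$ be the $L^p$-metric with $2n<p\le\infty$, or more generally $d=d_\nu$ with $\nu$ compact. Then for every $R>0$ there is $h\in\G$ with
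\[
d(h,\A)\ge R.
\]
Moreover, $h$ can be chosen with arbitrarily small Hofer norm.
\end{mainthm}

\begin{proof}
The set $\{h: d_\nu(h,\A)<R\}$ equals $\mathcal K\A$, where $\mathcal K=\{\|\phi\|_\nu<R\}$. By Proposition \ref{P:compact} and Corollary \ref{C:porous}, it contains no Hofer ball.
\end{proof}

\begin{rem}
For $n=1$ the range $p>2$ is the one obtained for the sphere in \cite{BS}. We do not settle the conjecture for Hofer's metric itself, whose balls are not totally bounded. We also make no claim for $p\le2n$, or for products of several autonomous maps, which \cite{BS} treats on surfaces.
\end{rem}

\section{Proof of the main technical result}

We first set up the Floer theory (\S\ref{S:floer}) and a calculus for it (\S\ref{S:cubes}, \S\ref{S:two}). The Hales--Jewett theorem enters in \S\ref{S:HJ}, and the contradiction is reached in \S\ref{S:end}.

\subsection{The Floer complex of the second iterate}\label{S:floer}

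We shall need Hamiltonians that couple the two halves of a $2$-periodic loop in $M$. So let $P=M\times M$, with form $\omega\oplus\omega$ and points $z=(x,y)$, and let $\sigma(x,y)=(y,x)$. A \emph{Hamiltonian on $P$} is a function on $\R\times P$ with $H(t+1,z)=H(t,\sigma z)$. An \emph{orbit} of $H$ is a trajectory with $z(t+1)=\sigma z(t)$. Any function on $[0,1]\times P$ that vanishes near $t=0,1$ extends to a Hamiltonian on $P$. We put $\|H\|=\int_0^1\max|H_t|\,dt$ and $(\sigma H)(t,z)=H(t,\sigma z)$.

A $2$-periodic Hamiltonian $K$ on $M$ gives the Hamiltonian
\[
K^\sharp(t,x,y)=K(t,x)+K(t+1,y)
\]
on $P$. For split almost complex structures, the orbits and Floer trajectories of $K^\sharp$ are those of $K$ in period $2$, and $\sigma$ is the time shift by $1$. If $K$ is $1$-periodic, then $K^\sharp$ is $\sigma$-invariant.

\subsubsection{Coefficients}
Use the Cayley transform centred at a product structure $J_0\oplus J_0$ to identify the compatible almost complex structures on $P$ with a convex set. Let $\J$ be a small convex $\sigma$-invariant $C^2$-neighbourhood of the centre. Fix $\hbar>0$ smaller than the area of every non-constant sphere that is holomorphic for a structure in $\J$. Let $\Lambda$ be the Novikov ring of series $\sum c_iT^{\lambda_i}$ with $c_i\in\mathbf Q$ and $0\le\lambda_i\to\infty$. Put $\Lambda_\hbar=\Lambda/T^\hbar\Lambda$.

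The \emph{size} of a $\mathbf Z/2$-graded complex $C$ over $\Lambda_\hbar$ is
\[
|C|=\inf\{a\ge0: T^aH^*(C)=0\}\in[0,\hbar].
\]
In an exact triangle each size is at most the sum of the other two. The size of a direct sum is the maximum of the sizes.

\begin{lem}\label{L:alg}
{\rm(a)} If a chain map $C\to C'$ acts on cohomology as $T^c$ times an isomorphism, then its cone has size at least $\min(c,|C|)$.

{\rm(b)} A complex of projective $\Lambda_\hbar$-modules that is acyclic modulo $T^{\hbar/N}$, for some integer $N\ge1$, is acyclic.
\end{lem}

\begin{proof}
(a) Let $V=H^*(C)$. Then $V/T^cV$ embeds in the cohomology of the cone. If $T^b$ kills it and $b<c$, then $T^bV=T^{c-b}T^bV$. Since $T^{c-b}$ is nilpotent, $T^bV=0$.

(b) The finite filtration by the subcomplexes $T^{j\hbar/N}C$ has quotients isomorphic to $C/T^{\hbar/N}C$.
\end{proof}

\subsubsection{The construction}
Let $H$ be non-degenerate and let $J_t\in\J$ be generic with $J_{t+1}=\sigma^*J_t$. The Floer complex $CF(H,J)$ is that of fixed point Floer theory for $\sigma$, cf.\ \cite{DS}. It is freely generated over $\Lambda_\hbar$ by the orientation lines of all orbits, in all homotopy classes. A Floer trajectory $u$ is counted with weight $T^{E(u)}$, where $E$ is the topological energy. Families of non-decreasing homotopies define continuation maps and higher homotopies in the same way. For their solutions
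\[
E(u)=\int|\partial_su|^2+\int(\partial_sH)(u),
\]
and both terms are non-negative. Only solutions with $E<\hbar$ are counted, so no spheres bubble off and classical transversality suffices.

For an arbitrary $H$, let $C(H)$ be the homotopy colimit, formed by the bar construction, of the complexes $CF(H',J')$ with $H'<H$. It is taken over all regular data and all regular monotone families between them. This is the standard way to make Floer theory strictly functorial; see \cite[\S1.5]{AGV} and \cite[\S3]{Var}. The complex $C(H)$ is free, and $C(H)\subset C(H')$ for $H\le H'$. We call maps induced by these inclusions \emph{natural}. The involution $\sigma$ permutes the data, so it gives isomorphisms $C(H)\to C(\sigma H)$ that commute with the inclusions and satisfy $\sigma^2=1$. If $\sigma H=H$, we write $C(H)^-$ for the direct summand on which $\sigma=-1$.

For Hamiltonians $H$ and $a_1,\dots,a_m\ge0$ on $P$, we denote by
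\[
[H;a_1,\dots,a_m]
\]
the total complex (iterated cone) of the cube of complexes $C(H+\sum_{j\in S}a_j)$, $S\subset\{1,\dots,m\}$. We call it a \emph{cube} with \emph{base} $H$ and \emph{directions} $a_j$, and abbreviate it to $[H;a]$. The spaces of choices are convex. Hence its cohomology is the direct limit of the cohomologies of the Floer cubes of any regular approximations from below.

\begin{prop}\label{P:floer}
The following hold.
\begin{enumerate}
\item[(F1)] A $1$-periodic function $c(t)$ gives an isomorphism $[H;a]\cong[H+c;a]$ that commutes with $\sigma$. If $c\ge0$, the natural map acts on cohomology as $T^{\int_0^1c}$ times this isomorphism.
\item[(F2)] Suppose that no orbit of any $H+\sum_{j\in S}a_j$ meets all of the sets $\supp a_1,\dots,\supp a_m\subset\R\times P$. Then $[H;a]$ is acyclic.
\item[(F3)] Let $K$ be a $1$-periodic Hamiltonian on $M$ whose time-one map $\phi$ satisfies $d_{\rm H}(\phi,\A)<\delta$. Then $|C(K^\sharp)^-|\le4\delta$.
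\item[(F4)] $|C(K^\sharp)|=\hbar$ for every $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(F1) Adding $c$ to all Hamiltonians changes no Floer equation, which gives the isomorphism. A homotopy that switches $c$ on has the Floer equation of the constant homotopy and adds $\int_0^1c$ to the energy. This gives the second claim.

We record two consequences. First,
\begin{equation}\label{E:cont}
\bigl|\,|[H;a]|-|[H';a']|\,\bigr|\le2\Bigl(\|H-H'\|+\sum_j\|a_j-a_j'\|\Bigr).
\end{equation}
Indeed, if $c(t)$ bounds the differences between corresponding vertices, there are natural maps $[H;a]\to[H'+c;a']\to[H+2c;a]$. The same estimate holds for the summands $C(H)^-$. Second, $C(H)$ is the union of the $C(H-\eps)$. So every cohomology class of a cube is divisible by a positive power of $T$, and a cube of size zero is acyclic.

(F2) The hypothesis survives $C^1$-small changes that do not enlarge the supports. By \eqref{E:cont} we may therefore assume that all vertices are non-degenerate. Composing $a_j$ with a function that is flat at $0$, we may also assume that $a_j$ vanishes to infinite order on its zero set.

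Fix $J$ regular for all vertices and consider the homotopies $H+\sum\beta_j(s)a_j$ with $\beta_j$ non-decreasing. By Gromov--Floer compactness, only finitely many energies below $\hbar$ occur. By Lemma \ref{L:alg}(b) we may decrease $\hbar$ until only the energy zero is left. A solution of energy zero has the form $u(s,t)=z(t)$, where every $a_j$ that is being switched on vanishes along $z$. Its linearized operator is translation invariant, hence invertible. So it contributes $\pm1$ to an edge of the cube and, for index reasons, nothing to a higher face.

Replace each $a_j$ by $a_j+\tau$ with $\tau>0$, and perturb slightly to regular monotone data. By compactness and the implicit function theorem the counts do not change, except that each edge acquires the weight $T^\tau$. For an orbit $z$ of a vertex, the set of $j$ such that $a_j$ vanishes along $z$ is non-empty, and $z$ remains an orbit when these $a_j$ are switched on or off. Hence the total complex is a direct sum of Koszul complexes on one or more copies of $T^\tau$. Its size is at most $\tau$. Letting $\tau\to0$ proves (F2).

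(F3) There is a $1$-periodic $K'$ with $\|K'^\sharp-K^\sharp\|\le2\delta$ whose time-one map is that of a time-independent $G$. By \eqref{E:cont} it suffices to show that $C(K'^\sharp)^-$ is acyclic.

The flows of $K'$ and $G$ differ by a Hamiltonian loop $g_t$. The change of variables $g_t\times g_t$ preserves energies and the order on Hamiltonians, commutes with $\sigma$, and takes $K'^\sharp$ to $G^\sharp$ up to a function of time. It moves $\J$, but all images of $\J$ lie in a larger bounded convex $\sigma$-invariant set $\J'$. Choose $N$ so that $\hbar/N$ is below the bubbling threshold of $\J'$. Modulo $T^{\hbar/N}$, enlarging the set of structures to $\J'$ is an equivariant quasi-isomorphism. By Lemma \ref{L:alg}(b) we are reduced to showing that $\sigma$ acts trivially on $H^*(C(G^\sharp))$.

This is the argument of \cite{PS}; see also \cite[Lemma 2.1]{Sug}. Every class comes from the Floer complex of a non-degenerate $2$-periodic $K_0<G$ on $M$. Since $G$ is time-independent, there is a non-degenerate $K_1<G$ that exceeds all time shifts of $K_0$. Shift time by $\theta$ and then continue to $K_1$. The moduli spaces parametrized by $\theta\in[0,1]$ give a chain homotopy between the resulting maps for $\theta=0$ and $\theta=1$. These two maps represent the given class and its image under $\sigma$.

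(F4) By \eqref{E:cont} we may assume that $K$ is non-degenerate. By \cite{FO,Par}, the contractible orbits of $K$ generate a finite free complex over $\Lambda$ whose cohomology, after inverting $T$, has the rank of $H^*(M;\mathbf Q)$. This is our only use of virtual techniques. The moduli spaces of energy below $\hbar$ are regular and free of bubbles, so they need no perturbation and their virtual counts are the ordinary ones. Thus the reduction of this complex modulo $T^\hbar$ is a direct summand of $CF(K^\sharp)$. A finite free complex over the valuation ring $\Lambda$ is a direct sum of copies of $\Lambda$ and of complexes $\Lambda\to\Lambda$. Hence $CF(K^\sharp)$ has a summand $\Lambda_\hbar$ with zero differential. Passing to the limit over the Hamiltonians $K^\sharp-\eps$ gives (F4).
\end{proof}

\subsection{A calculus of cubes}\label{S:cubes}

Dots will stand for further directions that do not change. For $a,a'\ge0$ there is an exact triangle of natural maps
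\begin{equation}\tag{S}
[H;a,\dots]\longrightarrow[H;a+a',\dots]\longrightarrow[H+a;a',\dots].
\end{equation}
The cone of the natural map $[H;\dots]\to[H+a;\dots]$ is $[H;a,\dots]$.

A \emph{slot} consists of a closed interval $\Delta\subset(0,1)$, a function $\kappa\ge0$ of integral $1$ supported in $\Delta$, and a function $I\colon M\to[0,1]$. For a function $g$ on $Q=[0,1]^2$ put
\[
\hat g=\kappa(t)\,g(I(x),I(y)).
\]
Consider cubes whose base and directions all have this form for $t\in\Delta$. Along any orbit of any vertex, the point $(I(x),I(y))\in Q$ is constant for $t\in\Delta$. This gives three rules.

\begin{itemize}
\item[(L)] If $\bigcap_j\supp g_j=\emptyset$, then $[H;\hat g_1,\dots,\hat g_m,\dots]$ is acyclic.
\item[(D)] If $g$ and $g'$ have disjoint supports, then the natural map
\[
[H;\hat g,\dots]\oplus[H;\hat g',\dots]\to[H;\hat g+\hat g',\dots]
\]
is a quasi-isomorphism.
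\item[(C)] If $g$ is within $\eps$ of a constant on $\bigcap_j\supp g_j$, then adding $\hat g$ to the base of $[H;\hat g_1,\dots,\hat g_m,\dots]$ changes its size by at most $2\eps$.
\end{itemize}

Rule (L) is a case of (F2). The cone of the map in (D) is quasi-isomorphic to $[H;\hat g,\hat g',\dots]$, which is acyclic by (L). For (C), take $\eps'>\eps$ and write $g=c+g'+u-u'$. Here $c$ is constant, $|g'|\le\eps'$, and $u,u'\ge0$ are supported away from $\bigcap_j\supp g_j$. By (L), adding $\hat u$ or $\hat u'$ to the base is a quasi-isomorphism. Now apply (F1) and \eqref{E:cont}.

\subsection{From the diagonal to the square}\label{S:two}

Fix a slot and a number $\eta>0$. Suppose that for each $k\in\mathbf N$ we are given a function $\rho_k\colon[0,1]\to[0,1]$, a base $H_k$ that has the form $\hat g$ for $t\in\Delta$, and possibly some directions that vanish for $t\in\Delta$. For functions $g$ and $a_1,\dots,a_m\ge0$ on $Q$, independent of $k$, let
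\[
E(g;a_1,\dots,a_m)
\]
denote the following sequence of cubes. Compose $g$ and the $a_j$ with $\rho_k\times\rho_k$ and apply the hat; add the first function to $H_k$, and add the others to the given directions. By $|E|$ we mean the upper limit of the sizes as $k\to\infty$. We call $E$ \emph{negligible} if $|E|=0$. The rules of \S\ref{S:cubes} apply to these sequences.

For a function $\alpha$ on $[0,1]$ put $\alpha_1(s,s')=\alpha(s)$, $\alpha_2(s,s')=\alpha(s')$ and $\alpha_{12}=\alpha_1+\alpha_2$. Call a triple $(\chi,\alpha,\beta)$ of non-negative functions on $[0,1]$ \emph{admissible} if $\chi+\alpha+\beta\le\eta$ and $\alpha,\beta$ have disjoint supports.

\begin{lem}\label{L:split}
For an admissible triple, the natural map
\[
E(\chi_{12};\alpha_1,\beta_2)\oplus E(\chi_{12};\alpha_2,\beta_1)\to E(\chi_{12};\alpha_{12},\beta_{12})
\]
is a quasi-isomorphism for every $k$.
\end{lem}

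\begin{proof}
We omit $\chi_{12}$ from the bases. By (S) there is an exact triangle
\[
E(0;\alpha_1,\beta_{12})\to E(0;\alpha_{12},\beta_{12})\to E(\alpha_1;\alpha_2,\beta_{12}).
\]
The first summand maps to the left term with cone $E(\beta_2;\alpha_1,\beta_1)$. The second summand maps to the right term as the composition
\[
E(0;\alpha_2,\beta_1)\to E(0;\alpha_2,\beta_{12})\to E(\alpha_1;\alpha_2,\beta_{12}),
\]
and these two maps have cones $E(\beta_1;\alpha_2,\beta_2)$ and $E(0;\alpha_1,\alpha_2,\beta_{12})$. All three cones are acyclic by (L), and the lemma follows.
\end{proof}

\begin{lem}\label{L:off}
Suppose that $E(\chi_{12};\alpha_1,\beta_2)$ is negligible for all admissible triples. Then $E(g;a_1,\dots,a_m)$ is negligible whenever $\bigcap_j\supp a_j$ misses the diagonal of $Q$.
\end{lem}

\begin{proof}
Given $\mu>0$, write the constant function $\eta$ on $[0,1]$ as $e+e'$. We require each of $e,e'$ to be a finite sum of non-negative \emph{pieces} with disjoint supports of diameter less than $\mu$. Add two constant directions $\eta$ to the cube, and subdivide them as $e_1+e'_1$ and $e_2+e_2'$. By (S) and (D),
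\begin{equation}\label{E:grid}
|E(g;a,\eta,\eta)|\le4\max|E(g+b_1+b'_2;a,\alpha_1,\beta_2)|.
\end{equation}
In the maximum, either $\alpha$ is a piece of $e$ and $b=0$, or $\alpha$ is a piece of $e'$ and $b=e$. The pair $(\beta,b')$ has the same range. In all cases $b+\alpha\le\eta$ and $b'+\beta\le\eta$.

Let $B=\supp\alpha\times\supp\beta$. If $B$ misses $\bigcap_j\supp a_j$, the corresponding term vanishes by (L). Otherwise, for small $\mu$, the box $B$ misses the diagonal, so $\alpha$ and $\beta$ have disjoint supports. On $B$, each of the $2^m$ functions $g+\sum_{j\in S}a_j$ is within $L\mu$ of a constant, with $L$ independent of $\mu$. By (C), the term is at most
\[
2^m\bigl(|E(b_1+b'_2;\alpha_1,\beta_2)|+2L\mu\bigr).
\]
Using cut-off functions, choose $\chi$ equal to $b$ on $\supp\alpha$ and to $b'$ on $\supp\beta$, such that $(\chi,\alpha,\beta)$ is admissible. By (C) and the hypothesis,
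\[
|E(b_1+b_2';\alpha_1,\beta_2)|=|E(\chi_{12};\alpha_1,\beta_2)|=0.
\]
Letting $\mu\to0$, we see that $E(g;a,\eta,\eta)$ is negligible. By (F1) and two applications of Lemma \ref{L:alg}(a), so is $E(g;a)$.
\end{proof}

\begin{lem}\label{L:inv}
Suppose that $E(\chi_{12})$ is negligible for every $\chi\colon[0,1]\to[0,\eta]$. Then $E(g)$ is negligible for every function $g$ on $Q$.
\end{lem}

\begin{proof}
For an admissible triple, the four vertices of $E(\chi_{12};\alpha_{12},\beta_{12})$ are negligible. By Lemma \ref{L:split}, the hypothesis of Lemma \ref{L:off} holds.

First let $0\le g\le2\eta$, and put $\chi(s)=g(s,s)/2$. Then $g-\chi_{12}$ vanishes on the diagonal. So for any $\eps>0$ it can be written as $g'+u-u'$, where $|g'|\le\eps$ and $u,u'\ge0$ are supported off the diagonal. By Lemma \ref{L:off}, adding $u$ or $u'$ to a base does not change $|E|$. Thus $|E(g)|\le|E(\chi_{12})|+2\eps$, and $E(g)$ is negligible.

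For general $g$, use \eqref{E:grid} with $m=0$, followed by (C):
\[
|E(g;\eta,\eta)|\le4\max|E(b_1+b_2';\alpha_1,\beta_2)|+8L\mu.
\]
The vertices of the cubes on the right come from functions with values in $[0,2\eta]$, so they are negligible. Let $\mu\to0$ and apply Lemma \ref{L:alg}(a) as before.
\end{proof}

\subsection{The combinatorial step}\label{S:HJ}

\begin{lem}\label{L:cover}
There is an integer $r=r(M)$ such that for every $\eps_0>0$ there are functions $I_1,\dots,I_r\colon M\to[0,1]$ with the following properties. The interiors $V_\ell$ of the sets $\{I_\ell=1\}$ cover $M$. Each $\supp I_\ell$ is displaced from itself by a Hamiltonian $U$ with $\int\max|U_t|\,dt\le\eps_0$.
\end{lem}

\begin{proof}
Cover $M$ by compact subsets of finitely many Darboux charts. For small $s$, cover each of these subsets by open cubes of half-side $s$ centred at points of $s\mathbf Z^{2n}$. Group the cubes by their chart and by the class of their centre modulo $20s\mathbf Z^{2n}$. For each group take a function equal to $1$ on its cubes and supported in the concentric cubes of half-side $2s$. These larger cubes can be simultaneously translated by $5s$ using a Hamiltonian of size $O(s^2)$, supported in the disjoint concentric cubes of half-side $9s$.
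\end{proof}

We now fix the constants, in the following order.
\begin{itemize}
\item Choose $\eps_0>0$ with $2\eps_0<2^{-r}\hbar$, and take $I_1,\dots,I_r$ from Lemma \ref{L:cover}.
\item Choose $\theta\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$.
\item Choose an integer $D$ so large that, with $\tau=\hbar/D$, the number $\tau\sum_\ell\max|X_{\theta\circ I_\ell}|$ is smaller than a Lebesgue number of the cover $\{V_\ell\}$.
\item Let $\eta>0$ be any number with $2rD^r\eta\le\eps_0$.
\end{itemize}
It suffices to prove Theorem \ref{T:main} with the bound $\|h\|_{\rm H}\le2r\eta$. Suppose that it fails. Then for every $k\in\mathbf N$ there is a finite set $F_k\subset\G$ such that
\begin{equation}\label{E:contra}
\|h\|_{\rm H}\le2r\eta\quad\Longrightarrow\quad d_{\rm H}(hf,\A)<1/k\ \text{ for some }f\in F_k.
\end{equation}

Choose disjoint closed intervals $\Delta_0<\Delta_1<\dots<\Delta_r$ in $(0,1)$ and slots $(\Delta_\ell,\kappa_\ell,I_\ell)$ for $\ell=1,\dots,r$. Let $\xi^1=0,\xi^2,\xi^3,\dots$ be a uniformly dense sequence among the functions $\xi\colon[0,1]\to[-\eta,\eta]$ with $\xi(0)=0$.

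Fix $k$. Let $N$ be given by the Hales--Jewett theorem for the alphabet $\mathcal L=\{\xi^1,\dots,\xi^k\}^r$ and $\#F_k$ colours. Choose functions $\varrho_1,\dots,\varrho_N\colon[0,1]\to[0,1]$ with disjoint supports in $(0,\frac12)$, each taking the value $1$. The sets $I_\ell^{-1}(\supp\varrho_i)$ are the shells mentioned in the introduction. To a word $w=(w_{i,\ell})\in\mathcal L^N$ we associate the functions
\[
G_{w,\ell}=\sum_{i=1}^Nw_{i,\ell}\circ\varrho_i\circ I_\ell,\qquad|G_{w,\ell}|\le\eta.
\]
Let $h_w$ be the time-one map of $\sum_\ell\kappa_\ell(t)G_{w,\ell}$. Then $\|h_w\|_{\rm H}\le2r\eta$, so we may colour $w$ by an element $f\in F_k$ as in \eqref{E:contra}. We obtain sets $W^1,W^2$ and a monochromatic family of words, of some colour $f_k$.

Let $w^0$ be the word of this family with zero letters on $W^1\cup W^2$. Let $K_k$ be the sum of $\sum_\ell\kappa_\ell G_{w^0,\ell}$ and a Hamiltonian that generates $f_k$ and is supported in the time interval $\Delta_0$. Extend $K_k$ with period $1$ and put $H_k=K_k^\sharp$.

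Finally, let $W^3=W^1\cup W^2$. For $j=(j_1,\dots,j_r)\in\{1,2,3\}^r$ put
\[
\rho^\ell=\sum_{i\in W^{j_\ell}}\varrho_i,\qquad g^{[\ell]}=\kappa_\ell(t)\,g\bigl(\rho^\ell(I_\ell(x)),\rho^\ell(I_\ell(y))\bigr),
\]
where $g$ is a function on $Q$. The dependence on $k$ and $j$ is suppressed. Each slot $\ell$, with the functions $\rho^\ell$, is now in the setting of \S\ref{S:two}.

\begin{prop}\label{P:key}
Fix $j$ and a slot $v$. Let $g_1,\dots,g_r$ and $a_1,\dots,a_m\ge0$ be functions on $Q$ such that $\bigcap_i\supp a_i$ misses the diagonal. Then the sequence
\[
\Bigl[H_k+\sum_{\ell=1}^rg_\ell^{[\ell]};\ a_1^{[v]},\dots,a_m^{[v]}\Bigr]
\]
is negligible. It remains so if further directions of the form $a^{[\ell]}$ are added.
\end{prop}

\begin{proof}
Take any $\chi^1,\dots,\chi^r\colon[0,1]\to[0,\eta]$ and consider the $\sigma$-invariant Hamiltonians
\[
H_k'=H_k+\sum_\ell(\chi^\ell_{12})^{[\ell]}.
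\]
As $k\to\infty$, the functions $\chi^\ell-\chi^\ell(0)$ are uniformly approximated by members of $\{\xi^1,\dots,\xi^k\}$. Place the $\ell$-th approximation in component $\ell$ at the positions $W^{j_\ell}$ of $w^0$. The resulting word $w$ belongs to the monochromatic family. Up to a function of time and an error that tends to zero, $H_k'$ is therefore equal to $K^\sharp$, where $K$ generates $h_wf_k$. By (F3) and \eqref{E:cont},
\begin{equation}\label{E:minus}
|C(H_k')^-|\to0.
\end{equation}

Fix $\chi^\ell$ for $\ell\ne v$, absorb the corresponding terms into the base, and use the notation of \S\ref{S:two} in slot $v$. For an admissible triple, the four vertices of $E(\chi_{12};\alpha_{12},\beta_{12})$ are of the form $C(H_k')$. By \eqref{E:minus}, the summand of this cube on which $\sigma=-1$ is negligible. But $\sigma$ interchanges the two summands in Lemma \ref{L:split}. So the cohomology of the $(-1)$-summand is isomorphic to that of $E(\chi_{12};\alpha_1,\beta_2)$. Lemma \ref{L:off} now proves the proposition for all $g_v$, provided that $g_\ell=\chi^\ell_{12}$ with $0\le\chi^\ell\le\eta$ for each $\ell\ne v$.

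Keep $g_v$ and the directions $a_i^{[v]}$ fixed, and apply Lemma \ref{L:inv} to the slots $\ell\ne v$ one after another. Each application removes the restriction on one $g_\ell$. The last assertion follows by taking cones.
\end{proof}

\subsection{End of the proof}\label{S:end}

Choose $\psi\colon[0,1]\to[0,1]$ supported in $[0,\frac13]$ with $\psi(0)=1$. Put
\[
B_\ell=\hbar\,\kappa_\ell(t)\,\psi(\rho^\ell(I_\ell(y))),\qquad X^j_k=[H_k;B_1,\dots,B_r]=[H_k;B].
\]
This is the complex in which the second half of an orbit avoids the chosen shells. Since $2\eps_0<2^{-r}\hbar$ and there are finitely many $j$, the next two lemmas contradict each other. They therefore complete the proof of Theorem \ref{T:main}.

\begin{lem}\label{L:lower}
For every $k$ there is $j$ with $|X_k^j|\ge2^{-r}\hbar$.
\end{lem}

\begin{proof}
By (F4), (F1) and Lemma \ref{L:alg}(a), the cube $[H_k;\hbar\kappa_1,\dots,\hbar\kappa_r]$ has size $\hbar$. We replace its directions one at a time.

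Let $Z$ be a cube in this process that still has the direction $\hbar\kappa_\ell$. Let $Z^i$ be obtained by replacing that direction by $B_\ell$ with $j_\ell=i$, and let $\psi^i=\psi\circ\rho^\ell$ for this choice. The functions $1-\psi^1$ and $1-\psi^2$ have disjoint supports, and their sum is $1-\psi^3$. By (L), the square formed by $\hbar\psi^3$, $\hbar\psi^1$, $\hbar\psi^2$ and $\hbar$ is acyclic. This gives an exact triangle $Z^3\to Z^1\oplus Z^2\to Z$. Hence $|Z^i|\ge|Z|/2$ for some $i$.
\end{proof}

\begin{lem}\label{L:upper}
For every $j$ we have $\limsup_k|X_k^j|\le2\eps_0$.
\end{lem}

\begin{proof}
For functions $u_1,\dots,u_r\ge0$ on $[0,1]$, which may depend on $k$, write
\[
X(u_1,\dots,u_r)=\bigl[H_k;B,\ \kappa_1(t)u_1(I_1(x)),\dots,\kappa_r(t)u_r(I_r(x))\bigr].
\]
Call $q\colon[0,1]\to[0,1]$ a \emph{step} if it equals $1$ on $[0,\frac12]$ and vanishes near $1$.

\emph{Step 1: the first half avoids the shells.} Let $q_1,\dots,q_r$ be steps and $c>0$, all independent of $k$. We claim that the natural map
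\begin{equation}\label{E:avoid}
X(c\,q_1\circ\rho^1,\dots,c\,q_r\circ\rho^r)\to X(c,\dots,c)
\end{equation}
has negligible cone. Change the directions one at a time. By (S), the cone of the $v$-th change is a cube with the two directions $c(1-q_v)(\rho^v(I_v(x)))$ and $\hbar\psi(\rho^v(I_v(y)))$ in slot $v$. As functions on $Q$, their supports meet inside $[\frac12,1]\times[0,\frac13]$, which misses the diagonal. So Proposition \ref{P:key} applies.

\emph{Step 2: splitting.} For each $\ell$ choose $s_\ell\in(0,\frac12)$ with $\rho^\ell(s_\ell)=1$. If $q$ is a step, then $q\circ\rho^\ell$ vanishes near $s_\ell$. Hence
\[
q\circ\rho^\ell=q^{\rm in}_\ell+q^{\rm out}_\ell,\qquad\supp q^{\rm in}_\ell\subset(s_\ell,1],\quad\supp q^{\rm out}_\ell\subset[0,s_\ell).
\]
Choose steps $q^1,\dots,q^D$ with $q^i=1$ near $\supp q^{i+1}$, and let $q=\frac1D\sum_iq^i$. By Lemma \ref{L:alg}(a), $|X_k^j|\le|X(\hbar,\dots,\hbar)|$. By Step 1 and (D),
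\begin{equation}\label{E:sum}
|X_k^j|\le\max|X(\hbar q_1^{*},\dots,\hbar q_r^{*})|+o(1),
\end{equation}
where each $*$ is independently ``in'' or ``out''.

\emph{Step 3: the inside parts.} Let $Z$ be a cube in \eqref{E:sum} whose $\ell$-th entry is $\hbar q_\ell^{\rm in}$. We show that $|Z|\le2\eps_0$. In the time gap following $\Delta_\ell$ choose two intervals $\Delta'<\Delta''$. Let $\kappa''\ge0$ have integral $1$ and support in $\Delta''$. Let $\zeta\colon[0,1]\to[0,1]$ vanish near $0$ and equal $1$ near $[s_\ell,1]$.

Let $Z'$ and $Z''$ be obtained from $Z$ by adding the direction $\hbar\kappa''(t)\zeta(I_\ell(x))$ and the direction $\hbar\kappa''(t)$, respectively. Along the orbits in question, $I_\ell(x)$ is constant from the beginning of $\Delta_\ell$ to the end of $\Delta''$. The supports of $q^{\rm in}_\ell$ and $1-\zeta$ are disjoint. So by (S) and (F2), the map $Z'\to Z''$ is a quasi-isomorphism. By Lemma \ref{L:alg}(a), $|Z|\le|Z''|=|Z'|$.

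Now add to the base of $Z'$ a Hamiltonian $U(t,x)$ that is supported in the time interval $\Delta'$, displaces $\supp I_\ell$, and has $\|U\|\le\eps_0$. An orbit with $x\in\supp I_\ell$ during $\Delta_\ell$ then has $x\notin\supp I_\ell$ during $\Delta''$. By (F2) the new cube is acyclic, and \eqref{E:cont} gives $|Z'|\le2\eps_0$.

\emph{Step 4: the outside part.} We have $\hbar q_\ell^{\rm out}=\sum_i\tau(q^i)_\ell^{\rm out}$, and each term of this sum is constant on the supports of the later ones. By (S) and (C), the size of $X(\hbar q_1^{\rm out},\dots,\hbar q_r^{\rm out})$ is at most the sum of the sizes of the $D^r$ cubes
\[
Z=X\bigl(\tau(q^{i_1})_1^{\rm out},\dots,\tau(q^{i_r})_r^{\rm out}\bigr).
\]
Consider the natural map $Z\to X(\tau,\dots,\tau)$. By (D), it is a map that is injective on cohomology followed by a map of the form \eqref{E:avoid}. So its kernel on cohomology is killed by $T^{o(1)}$. On the other hand, $(q^i)^{\rm out}_\ell\le\theta\le1$, so it factors through $Y=X(\tau\theta,\dots,\tau\theta)$. Therefore $|Z|\le|Y|+o(1)$.

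Let $Y_0$ be obtained from $Y$ by removing the terms $\kappa_\ell(t)G_{w^0,\ell}(x)$ from the base. They have total norm at most $r\eta$. Every vertex of $Y_0$ is the sum of a function of $(t,x)$ and a function of $(t,y)$. Between the end of $\Delta_0$ and time $1$, the point $x$ is moved only by flows of the functions $\tau\,\theta\circ I_\ell$, each for time at most $1$. By the choice of $D$, it stays in a single set $V_\ell$. This set is disjoint from $\supp(\theta\circ I_\ell)$, so the orbit misses the support of one direction. By (F2), $Y_0$ is acyclic, and so $|Y|\le2r\eta$ by \eqref{E:cont}.

The outside part thus has size at most $2rD^r\eta+o(1)\le\eps_0+o(1)$. Together with \eqref{E:sum} and Step 3, this proves the lemma.
\end{proof}

\section{Total boundedness of balls}\label{S:compact}

\begin{proof}[Proof of Proposition \ref{P:compact}]
We smooth in space and then average in time. Fix $\eps>0$. The functions of mean zero with $\nu(H)\le1$ are uniformly bounded and equicontinuous. So there are a finite partition of unity $\{\lambda_i\}$ and points $x_i\in M$ such that the operator $\Pi H=\sum_iH(x_i)\lambda_i$ satisfies
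\[
\max|H-\Pi H|\le\eps\,\nu(H),\qquad\|\Pi H\|_{C^1}\le C_1\nu(H)
\]
for all $H$ of mean zero. Here $C_1$ depends on $\eps$. The image $V$ of $\Pi$ is finite-dimensional.

Let $\phi$ be generated by $H_t$ of mean zero with $\int_0^1\nu(H_t)\,dt<R$. The time-one map $\phi'$ of $K_t=\Pi H_t$ satisfies $d_{\rm H}(\phi,\phi')\le2\eps R$. Divide $[0,1]$ into $m$ intervals, on each of which the integral of $\nu(H_t)$ is at most $R/m$. On one such interval $[t_0,t_1]$ put
\[
S_t=\int_{t_0}^tK_s\,ds\in V,\qquad\text{so that}\quad\|S_t\|_{C^1}\le C_1R/m.
\]
Write $\phi_S^s$ for the flow of a function $S$. By the formula for the derivative of the exponential map, the path $t\mapsto\phi^1_{S_t}$ is generated by
\[
\widetilde K_t=\int_0^1K_t\circ\phi_{S_t}^{-s}\,ds.
\]
We have $\max|\widetilde K_t-K_t|\le C_2\,\nu(H_t)R/m$, where $C_2$ depends only on $C_1$ and $M$. Hence the flow of $K$ over $[t_0,t_1]$ is within Hofer distance $2C_2R^2/m^2$ of $\phi^1_{S_{t_1}}$.

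By bi-invariance, $\phi$ is within $2\eps R+2C_2R^2/m$ of the set
\[
\{\phi^1_{S^1}\cdots\phi^1_{S^m}:\ S^i\in V,\ \|S^i\|_{C^1}\le C_1R/m\}.
\]
This set is a continuous image of a compact set, so it is compact in Hofer's metric. Choosing first $\eps$ small and then $m$ large proves the proposition.
\end{proof}

\end{document}
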